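\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[margin=2.7cm]{geometry}
\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\halt}{\operatorname{halt}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\we}{\mathsf{e}}
\newcommand{\z}{\mathsf{z}}

\begin{document}

\begin{center}
\textbf{\LARGE Monoids with linear Dehn function\\[1mm]
and only slow convergent presentations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip\hrule height 1.5pt\medskip
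\noindent\emph{\textbf{Abstract --}
We ask whether a monoid that has a finite convergent presentation and a small
Dehn function must have a finite convergent presentation whose reductions are
short. The answer is negative. For every recursive function $f$, we construct
a monoid with a finite convergent presentation, a linear Dehn function and a
linear-time word problem, all of whose finite convergent presentations have
derivational complexity eventually at least $f$. The bound extends to linear
rewriting in the monoid algebra, on arbitrary generators. For a suitable $f$,
this algebra therefore has no finite Gr\"obner basis, whatever the generators
and the monomial order. The obstruction lies in the relations among relations,
and we detect it on critical branchings.}
\medskip\hrule height 1.5pt

\section*{Introduction}

\subsubsection*{Convergent presentations}

A string rewriting system is \emph{convergent} when it is terminating and
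confluent. A finite convergent presentation of a monoid solves its word
problem: one applies the rules in any order until a normal form is reached.
The cost of this procedure is the \emph{derivational complexity} $\dc(n)$,
the greatest length of a reduction starting from a word with at most $n$
letters. It depends on the presentation, so one may hope to lower it by
choosing other generators and other rules.

\subsubsection*{The cost of normalisation}

Bauer and Otto showed that the derivational complexity of a given finite
convergent system can be far larger than the complexity of its word
problem~\cite{BO84}. Madlener and Otto found an obstruction that survives
every change of presentation~\cite{MO85}. It is the \emph{Dehn function}
$\delta(n)$, which counts the applications of relations, in either direction,
needed to connect two equal words of length at most $n$. They proved that it
can be very large for a monoid with an easy word problem. Since
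$\delta(n)\leq 2\dc(n)$, such a monoid has no fast convergent presentation.

These results leave the following question.
\begin{quote}
\emph{If a monoid has a finite convergent presentation, does it have one whose
derivational complexity is bounded in terms of its Dehn function?}
\end{quote}
We know of no printed source that poses it in this form, and of no published
answer. We show that no recursive bound holds, even when the Dehn function is
linear (Theorem~\ref{main}). This cannot be improved, because the derivational
complexity of a finite terminating string rewriting system is recursive.

\subsubsection*{Gr\"obner bases}

The lower bound holds for every finite convergent linear rewriting system, in
the sense of Bergman~\cite{Bergman}, that presents the monoid algebra. Finite
Gr\"obner bases are special cases. Guiraud, Hoffbeck and Malbos gave convergent
linear systems that no monomial order on the given generators can
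orient~\cite{GHM}. For suitable monoids of our family, no change of generators
and relations yields a finite Gr\"obner basis, although equality is both
decided in linear time and proved in linearly many steps
(Corollary~\ref{groebner}).

\subsubsection*{Critical branchings and weights}

Squier proved that the critical branchings of a convergent presentation
generate the relations among its relations~\cite{Squier87}. The homotopical
form of this result is due to Squier, Otto and Kobayashi~\cite{SOK}. Guiraud
and Malbos extended it to higher categories~\cite[4.3.4]{GM}, and Wang and Pride
studied the size of the resulting fillings~\cite{WP}.

Section~\ref{sec:weights} gives a linear version of Squier's argument that keeps
track of the lengths of words (Lemma~\ref{squier}). It does the same for the
usual comparison of two presentations, found in~\cite{SOK}
and~\cite[3.3.4]{GM} (Proposition~\ref{transfer}). To show that a cycle is not
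generated by the critical branchings occurring in short words, we use a linear
form that vanishes on these branchings and not on the cycle. Guiraud and Malbos
use derivations in this way to rule out finite homotopy bases~\cite[5.5]{GM}.

\subsubsection*{The pursuit system}

In Section~\ref{sec:pursuit}, two particles bounce between two walls. One of
them executes an instruction of a register machine at each lap, and the other
does nothing. The word collapses to zero as soon as either particle catches
the other from behind. A catch can always be brought about within one lap,
which makes the Dehn function linear. However, there are two catches, according
to which particle is behind. Section~\ref{sec:bound} shows that critical
branchings relate them only once the machine has halted.

\subsubsection*{Perspectives}

Our monoids have a zero, and the construction depends on it. We prove nothing
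about groups or cancellative monoids. The lower bound concerns the longest
reductions, and it cannot hold for all strategies, since our own presentation
has a linear one (Proposition~\ref{dehn}). Finally, we do not know whether these
monoids embed in monoids with fast convergent presentations.

\medskip\noindent
We use Newman's lemma and the critical pair lemma for strings, for which we
refer to~\cite{BookOtto}.

\section{Cycles and weights of rewriting systems}\label{sec:weights}

\subsection{Rewriting systems}

\subsubsection{Linear rewriting systems}

Fix a field $\K$. A \emph{linear rewriting system} $\Xi$ consists of an alphabet
$Y$ and a set of \emph{rules}. A rule $\beta$ has a source $s\beta$, which is a
non-empty word, and a target $t\beta\in\K\langle Y\rangle$. The system is
\emph{finite} when it has finitely many letters and rules. It \emph{presents}
the algebra $\K\langle Y\rangle/I$, where $I$ is the ideal generated by the
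elements $s\beta-t\beta$.

A \emph{step} is a triple $u\beta v$, where $u$ and $v$ are words. Its source is
$u(s\beta)v$ and its target is $u(t\beta)v$. A word is \emph{irreducible} when
it is the source of no step. We write $w\succ w'$ when $w'$ is a monomial of the
target of a step with source $w$. We say that $w'$ is \emph{below} $w$ when
$w\succ\cdots\succ w'$, with at least one $\succ$. A set of words is
\emph{closed} when it contains every word below one of its elements.

\subsubsection{Convergence and complexity}

The system $\Xi$ \emph{terminates} when there is no infinite sequence
$w_0\succ w_1\succ\cdots$. It is \emph{convergent} when, in addition, the
irreducible words form a basis of the presented algebra. If $\Xi$ is finite and
terminates, K\"onig's lemma shows that there are finitely many words below a
given one, and we set
\[
\dc_\Xi(n)=\max\{\,p \mid w_0\succ\cdots\succ w_p
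\text{ for some } w_0 \text{ with } |w_0|\leq n\,\}.
\]

\subsubsection{String rewriting systems}

These are the systems whose targets are words. A convergent string rewriting
system presenting a monoid $M$ is a convergent linear rewriting system
presenting the monoid algebra $\K[M]$, and $\dc$ is its usual derivational
complexity. Here $\K[M]$ has basis $M$: a zero of $M$ is not identified with the
zero of the algebra.

\subsection{Generating cycles}

\subsubsection{Chains, cycles and weights}

Let $P(\Xi)$ be the vector space with the steps as a basis, that is, the free
$\K\langle Y\rangle$-bimodule on the rules. Its elements are \emph{chains}. A
chain is \emph{supported on} a set $W$ of words when all its steps have their
source in $W$. The bimodule map
\[
\partial\colon P(\Xi)\to\K\langle Y\rangle,\qquad
\partial\beta=s\beta-t\beta,
\]
has image $I$. The elements of its kernel are \emph{cycles}.

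A \emph{weight} is a linear form on $P(\Xi)$ that vanishes on
$I\,P(\Xi)+P(\Xi)\,I$. For a string rewriting system presenting $M$, this means
that its value on $u\beta v$ depends only on $\beta$ and on the classes of $u$
and $v$ in $M$.

\subsubsection{Critical branchings}

A \emph{critical branching} is a pair $\{\xi,\eta\}$ of distinct steps with the
same source $w$, such that the two rewritten factors overlap and together cover
$w$. A finite system has finitely many of them. A \emph{generating cycle} for
this branching is a cycle $\xi-\eta+c$, where the chain $c$ is supported on
words below $w$. We call $w$ its \emph{source}.

If $\Xi$ is convergent, such a cycle exists. Indeed, by Noetherian induction,
$t\xi$ and $t\eta$ each differ from a combination of irreducible words by the
boundary of a chain supported below $w$. The two combinations have the same
image in the algebra, so they are equal. We assume that one generating cycle
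has been chosen for each critical branching.

\subsubsection{Lemma}\label{squier}

\emph{Let $\Xi$ be convergent, let $W$ be a closed set of words and let $D$ be a
weight. Suppose that $D(u\zeta v)=0$ whenever $\zeta$ is a generating cycle with
source $w$ and $uwv\in W$. Then $D$ vanishes on every cycle supported on $W$.}

\begin{proof}
For each reducible $w\in W$, choose a step $\xi_w$ with source $w$. Define a
linear form $\Phi$ on the span of $W$ by Noetherian induction: $\Phi(w)=0$ if
$w$ is irreducible, and
\[
\Phi(w)=D(\xi_w)+\Phi(t\xi_w)
\]
otherwise. It suffices to prove that $E=D-\Phi\partial$ vanishes on every step
$\eta$ with source $w\in W$. We argue by Noetherian induction on $w$. By
construction, $E(\xi_w)=0$.

Let $\eta\neq\xi_w$. We claim that there is a cycle $\pi$ with $D(\pi)=0$, of
the form $\pm(\xi_w-\eta)+c$ with $c$ supported below $w$. If the two rewritten
factors overlap, take the corresponding generating cycle in its context. If they
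are disjoint, write $w=u(s\beta)u'(s\beta')v$ and take
\[
\pi=u\big(\beta\,u'(\partial\beta')-(\partial\beta)u'\beta'\big)v,
\]
which lies in $I\,P(\Xi)+P(\Xi)\,I$. In both cases $E(\pi)=0$, and $E(c)=0$ by
induction. Hence $E(\eta)=0$.
\end{proof}

\subsubsection{Definition}

A weight $d$ of a convergent system \emph{vanishes below length $N$} when
$d(u\zeta v)=0$ for every generating cycle $\zeta$, with source $w$, and all
words $u,v$ such that $|uwv|<N$.

\subsubsection{Lemma}\label{local}

\emph{Let $\Sigma$ be finite and convergent, and let $\omega$ be a cycle of
$\Sigma$. There is a constant $k$ such that, for every $N$ and every weight $d$
vanishing below length $N$, one has $d(u\omega v)=0$ whenever $|u|+|v|+k<N$.}

\begin{proof}
The cycle $\omega$ is supported on a finite closed set $W$. Let $k$ bound the
lengths of the words of $W$. Apply Lemma~\ref{squier} to $W$ and to the weight
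$c\mapsto d(ucv)$.
\end{proof}

\subsection{Change of presentation}

\subsubsection{Proposition}\label{transfer}

\emph{Let $\Sigma$ and $\Xi$ be finite convergent linear rewriting systems that
present isomorphic algebras. There is an integer $C\geq1$ with the following
property. Let $d$ be a weight of $\Sigma$ vanishing below length $N$, and let
$\gamma$ be a cycle of $\Sigma$ supported on words of length at most $n$. If
$d(\gamma)\neq0$, then}
\[
N\leq C\big(n+\dc_\Xi(Cn)\big).
\]

\begin{proof}
Let $X$ and $Y$ be the alphabets of $\Sigma$ and $\Xi$, and identify the two
presented algebras. Choose algebra morphisms
$\varphi\colon\K\langle X\rangle\to\K\langle Y\rangle$ and
$\psi\colon\K\langle Y\rangle\to\K\langle X\rangle$ that commute with the
projections. For each rule $\alpha$ of $\Sigma$, choose a chain $F(\alpha)$ of
$\Xi$ with boundary $\varphi(\partial\alpha)$, and set
$F(u\alpha v)=\varphi(u)F(\alpha)\varphi(v)$. This gives a linear map
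$F\colon P(\Sigma)\to P(\Xi)$ with $\partial F=\varphi\partial$. Define
$G\colon P(\Xi)\to P(\Sigma)$ from $\psi$ in the same way.

Put $\theta=\psi\varphi$. For each $x\in X$, choose a chain $h(x)$ of $\Sigma$
with boundary $x-\theta(x)$. Extend $h$ to a linear map on
$\K\langle X\rangle$ by
\[
h(1)=0,\qquad h(ww')=h(w)\theta(w')+w\,h(w').
\]
Then $\partial h=\mathrm{id}-\theta$, so
$\omega_\alpha=\alpha-GF(\alpha)-h(\partial\alpha)$ is a cycle. Let $I$ be the
ideal of $\Sigma$. It contains $\partial\alpha$, $\theta(\partial\alpha)$ and
every $w-\theta(w)$. Hence, modulo $I\,P(\Sigma)+P(\Sigma)\,I$,
\[
GF(u\alpha v)\equiv u\,GF(\alpha)\,v
\qquad\text{and}\qquad
h\partial(u\alpha v)\equiv u\,h(\partial\alpha)\,v.
\]
Write $\gamma=\sum_i\mu_i\,u_i\alpha_iv_i$. Since $h\partial\gamma=0$, we obtain
\begin{equation}\label{compare}
d(\gamma)-d(GF\gamma)=\sum_i\mu_i\,d(u_i\,\omega_{\alpha_i}v_i).
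\end{equation}

Let $k$ be a constant of Lemma~\ref{local} that is valid for the finitely many
cycles $\omega_\alpha$ and $G(\zeta)$, where $\zeta$ ranges over the generating
cycles of $\Xi$. Let $b\geq1$ be an integer that bounds the degrees of the
$\varphi(x)$, of the $\psi(y)$ and of the targets of the rules of $\Xi$, and
also the lengths of the sources of the steps in the $F(\alpha)$.

The cycle $F\gamma$ is supported on words of length at most $bn$. Let $W$ be the
least closed set containing all words of length at most $bn$. Its elements have
length at most
\[
m=bn+b\dc_\Xi(bn).
\]
Suppose that $N>bm+k$. Then $N>n+k$, so the right-hand side
of~\eqref{compare} is zero. Moreover, $D=d\circ G$ is a weight of $\Xi$. If a
generating cycle $\zeta$ has source $w$ and $uwv\in W$, then $G(u\zeta v)$ is a
combination of chains $u'G(\zeta)v'$ with $|u'|+|v'|\leq bm$. Thus
$D(u\zeta v)=0$. Lemma~\ref{squier} gives $d(GF\gamma)=0$, and therefore
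$d(\gamma)=0$, a contradiction.

So $N\leq bm+k$. As $\gamma\neq0$ forces $n\geq1$, we can take $C=b^2+k$.
\end{proof}

\section{The pursuit system of a register machine}\label{sec:pursuit}

\subsection{Register machines}

\subsubsection{Definitions}

A \emph{register machine} has finitely many registers, which hold natural
numbers, and finitely many instructions of three types. The instruction
$\inc(x,j)$ adds one to the register $x$ and goes to instruction $j$. The
instruction $\dec(x,j,k)$ subtracts one from $x$ and goes to $j$ if $x$ is
positive, and goes to $k$ otherwise. The instruction $\halt$ stops the machine.

The run \emph{on input $n$} starts at a distinguished instruction $i_0$, with
$n$ in a distinguished register $x_0$ and zero in the others. We denote by
$T(n)$ the number of instructions it executes before it reaches $\halt$. The
machine is \emph{mortal} when it halts from every instruction and all register
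contents.

The next lemma is a form of a classical observation of Davis~\cite{Davis}. We
include a proof.

\subsubsection{Lemma}\label{mortal}

\emph{For every recursive function $g\colon\N\to\N$, there is a mortal register
machine with $T(n)\geq g(n)$ for all $n$.}

\begin{proof}
Register machines compute all recursive functions~\cite{Minsky}. Let $A$ be one
that computes $n+g(n)$. On input $n$, it halts after at least $g(n)$
instructions. Add four registers: a new input register $x_0$, a bound, a clock
and an auxiliary register. The new machine has the following program.
\begin{enumerate}
\item Empty all registers except $x_0$ and the bound.
\item Add one to the bound. Copy $x_0$ into the input register of $A$, and the
bound into the clock, restoring the originals through the auxiliary register.
\item Run $A$, decrementing the clock before each of its instructions. Return
to~1 if the clock is empty, and halt if $A$ halts.
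\end{enumerate}
Each loop in phases 1 and 2 decrements a register that it does not increment,
and phase 3 is limited by the clock. So, from any configuration, the machine
halts or reaches the beginning of phase 1. Let $n$ be the content of $x_0$ at
that moment. From then on, the machine runs $A$ on input $n$ with larger and
larger bounds, and so it halts. When started at phase 1, it halts only after a
complete run of $A$ on input $n$.
\end{proof}

\subsection{A convergent presentation}

We fix a mortal register machine and define a finite string rewriting system
$\Sigma$.

\subsubsection{Letters}

The alphabet consists of:
\begin{itemize}
\item the \emph{cells}: one letter $x$ for each register, and a \emph{tick}
$\tau$;
\item the \emph{left walls} $\wa$ and $\wb$, and the \emph{right wall} $\we$;
\item the \emph{runners} $R_i$, $R'_i$ and $L_i$, for each instruction $i$;
\item the \emph{pacers} $r$ and $l$;
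\item a letter $\z$.
\end{itemize}
Runners and pacers are the two \emph{kinds} of \emph{particles}. The particles
$R_i$, $R'_i$ and $r$ move to the right, and the particles $L_i$ and $l$ move to
the left. We use $\rho$ for a right-moving particle, $\lambda$ for a left-moving
one and $c$ for a cell. A word of cells encodes the register contents given by
the numbers of occurrences of the letters $x$.

\subsubsection{Rules}

The \emph{moves} are the following rules:
\begin{align*}
\text{(M1)}\quad& R_i\,x\to R'_j \text{ if } i=\dec(x,j,k),
   \qquad \rho\,c\to c\,\rho \text{ for all other pairs } (\rho,c);\\
\text{(M2)}\quad& c\,\lambda\to\lambda\,c;\\
\text{(M3)}\quad& \rho\,\lambda\to\lambda\,\rho
   \text{ if $\rho$ and $\lambda$ have different kinds};\\
\text{(M4)}\quad& R_i\,\we\to x\,\tau L_j\,\we \text{ if } i=\inc(x,j),
   \qquad R_i\,\we\to\tau L_k\,\we \text{ if } i=\dec(x,j,k),\\
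  & R'_j\,\we\to\tau L_j\,\we,\qquad r\,\we\to l\,\we;\\
\text{(M5)}\quad& \wa\,L_i\to\wb\,R_i,\qquad \wb\,l\to\wa\,r.
\end{align*}
The moves (M4) and (M5) are the right and left \emph{reflections}. A runner that
leaves the left wall as $R_i$ executes instruction $i$, adds one tick, and
returns with the next instruction. The left wall reflects runners and pacers
alternately.

The \emph{crashes} are the rules with target $\z$ and the following sources:
\begin{align*}
\text{(C1)}\quad& \rho\,\rho' \text{ and } \lambda'\lambda;
&\text{(C2)}\quad& \rho\,\lambda \text{ if $\rho$ and $\lambda$ have the same kind};\\
\text{(C3)}\quad& \wa\,l \text{ and } \wb\,L_i;
&\text{(C4)}\quad& R_i\,\we \text{ if } i=\halt.
\end{align*}
A crash (C1) is a \emph{catch}. Its \emph{rear} particle is the left letter of
$\rho\rho'$, or the right letter of $\lambda'\lambda$.

The \emph{absorptions} rewrite each two-letter word containing $\z$ into $\z$.
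Thus a word containing $\z$ reduces to $\z$, and all its reducts contain $\z$.

The sources of the rules are distinct words of length two. Those without $\z$
are exactly the words $\rho y$, where $y$ is a cell, a particle or the right
wall, and the words $y\lambda$, where $y$ is a cell, a particle or a left wall.
We denote by $M$ the monoid presented by $\Sigma$.

\subsubsection{Segments}

The walls and the letters $\z$ cut a word into \emph{segments}, which are
possibly empty words of cells and particles. A segment is \emph{enclosed} when
it is preceded by a left wall and followed by the right wall. Moves keep each
particle in its segment and preserve its kind.

\subsubsection{Proposition}

\emph{The system $\Sigma$ terminates.}

\begin{proof}
Suppose that there is an infinite reduction. The total number of particles and
walls never increases, and each crash lowers it. After discarding finitely many
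steps, we may assume that there is no crash and that no particle or wall is
absorbed. The number of letters $\z$ then never increases, so we may assume that
it is constant. Each remaining step is a move or the absorption of a cell. One
segment is therefore rewritten infinitely often.

In this segment, count the cells, and also the pairs of letters, not necessarily
adjacent, that read $(\rho,c)$, $(\rho,\lambda)$ or $(c,\lambda)$ from left to
right. Every step in the segment other than a reflection lowers the total. So
there are infinitely many reflections.

The left and right reflections of a given particle alternate. Hence the segment
is enclosed and there are infinitely many left reflections. Every second one
reflects a runner, so some runner is reflected infinitely often at both walls.
No move exchanges two runners, so it is the only runner of the segment. Pacers
do not change the cells, and no absorption occurs in an enclosed segment. The
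successive laps of this runner thus describe an infinite run of the machine,
which contradicts mortality.
\end{proof}

\subsubsection{Proposition}\label{confluence}

\emph{The system $\Sigma$ is convergent.}

\begin{proof}
We check the critical branchings, whose sources have three letters. If the
source contains $\z$, or consists of three particles with the same direction,
then both sides reduce to $\z$ by absorptions.

Consider a source $\rho c\lambda$, and write $\rho c\to\bar c\bar\rho$ for the
rule (M1), where $\bar c$ is $c$ or is empty. If the two particles have different
kinds, then
\[
\bar c\,\bar\rho\,\lambda\to\bar c\,\lambda\,\bar\rho\to^*\lambda\,\bar c\,\bar\rho
\qquad\text{and}\qquad
\rho\,\lambda\,c\to\lambda\,\rho\,c\to\lambda\,\bar c\,\bar\rho,
\]
by moves only. If they have the same kind, both sides crash by (C2).

In each remaining branching, one step is a catch. The table below begins with
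the other step and continues it. Indices identify the particles, whose states
may change along a line. The symbol $\bullet$ stands for any word of cells, and
$m,m'$ are left walls.
\begin{align*}
\rho_1\rho_2\,c&\to\rho_1\bullet\rho_2\to^*\bullet\,\rho_1\rho_2,\\
\rho_1\rho_2\,\we&\to\rho_1\bullet\lambda_2\,\we
  \to^*\bullet\,\lambda_2\rho_1\,\we
  \to\bullet\,\lambda_2\bullet\lambda_1\,\we
  \to^*\bullet\,\lambda_2\lambda_1\bullet\we,\\
c\,\lambda_2\lambda_1&\to\lambda_2\,c\,\lambda_1\to\lambda_2\lambda_1\,c,\\
m\,\lambda_2\lambda_1&\to m'\rho_2\lambda_1\to m'\lambda_1\rho_2\to m\,\rho_1\rho_2,\\
\rho_1\rho_2\lambda_3&\to\rho_1\lambda_3\rho_2\to\lambda_3\rho_1\rho_2,\\
\rho_3\lambda_2\lambda_1&\to\lambda_2\rho_3\lambda_1\to\lambda_2\lambda_1\rho_3.
\end{align*}
Each factor rewritten in the table is the source of a rule. If that rule is a
crash instead of the displayed move, we apply it and end the line there.
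Otherwise the line runs to its end, where we apply the catch. In all cases,
absorptions then reduce both sides to $\z$. We conclude by Newman's lemma.
\end{proof}

\subsubsection{Generating cycles}\label{cycles}

We identify a reduction with the sum of its steps. For each critical branching
of $\Sigma$, we take as generating cycle the difference of the two reductions
just described. Note that, on every line of the table that runs to its end,
particle $1$ is the rear particle both in the first word and in the last one.

\subsection{The Dehn function}

\subsubsection{Proposition}\label{dehn}

\emph{Every word of length $n$ has a reduction to its normal form with $O(n)$
steps. Hence the Dehn function of $M$ is at most linear. The word problem of $M$
is solvable in linear time.}

\begin{proof}
A word containing $\z$ is reduced by $n-1$ absorptions, so consider a word
without $\z$. To \emph{advance} a particle is to rewrite it together with the
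letter it faces. Between two reflections, a particle passes each cell at most
once, and a reflection adds at most two cells. There are three cases.

\emph{Some segment has at least three particles.} Take three consecutive ones.
If two neighbours among them have the same direction, advance the one behind
until it catches the other. Otherwise two neighbours face each other. Advance
one of them until it crashes into the other or crosses it. After a crossing, two
neighbours have the same direction, and we continue as before.

\emph{Some enclosed segment has one or two particles.} Keep advancing the same
particle. If it is alone, it crashes no later than its second arrival at the
left wall. If there is another particle and no earlier crash occurs, then after
at most two reflections the advancing particle is behind the other one and has
the same direction. It then catches it.

In these two cases, $O(n)$ steps produce a word of length $n+O(1)$ containing
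$\z$, and absorptions finish the reduction.

\emph{Every segment with a particle has at most two particles and is not
enclosed.} Then each particle is reflected at most once, and two particles cross
at most three times. So every sequence of moves has length $O(n)$. Apply moves
as long as possible. The result is irreducible, or it reduces to $\z$ by one
crash and $O(n)$ absorptions.

Finally, one scan of the word determines which case holds. The normal form is
$\z$ in the first two cases. In the third, it is computed by a bounded number of
passes over each segment, which takes linear time on a multitape Turing machine.
\end{proof}

\section{The lower bound}\label{sec:bound}

\subsection{The two catches}

We keep the machine and the system $\Sigma$ of Section~\ref{sec:pursuit}. We fix
an input $n$, put $T=T(n)$ and assume that $T\geq1$. Let $U$ be the set of words
connected to
\[
w_n=\wa\,L_{i_0}\,l\,x_0^{\,n}\,\we
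\]
by moves, used in either direction. Every word of $U$ contains exactly one
runner, exactly one pacer and no letter $\z$.

\subsubsection{Lemma}\label{run}

\emph{No word of $U$ contains the source of a crash \textup{(C2)} or
\textup{(C3)}. A word of $U$ that contains the source of a crash \textup{(C4)}
has exactly $T$ ticks.}

\begin{proof}
The claim about (C2) holds because the two particles have different kinds. For a
word $u$ of cells, we have the moves
\[
\wa L_i\,l\,u\,\we\to\wb R_i\,l\,u\,\we\to\wb\,l\,R_i\,u\,\we
\to\wa\,r\,R_i\,u\,\we.
\]
If $i\neq\halt$, we continue by moving first the runner and then the pacer:
\[
\wa\,r\,R_i\,u\,\we\to^*\wa\,r\,u'L_j\,\we\to^*\wa L_j\,r\,u'\,\we
\to^*\wa L_j\,l\,u'\,\we.
\]
Here $(j,u')$ encodes the configuration that follows $(i,u)$, and $u'$ has one
more tick than $u$. If $i=\halt$, we continue to $\wa\,u\,r\,R_i\,\we$ instead.
Thus moves lead from $w_n$ to a word
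\[
\widehat w=\wa\,u\,r\,R_i\,\we,\qquad i=\halt,
\]
which has $T$ ticks and admits no move.

Two moves can overlap only in a factor $\rho c\lambda$. In a word of $U$, this
branching is closed by moves, as shown in Proposition~\ref{confluence}. So moves
are locally confluent on $U$, and they terminate. By Newman's lemma, moves lead
from every word of $U$ to $\widehat w$.

No move rewrites either letter of an occurrence of the source of a crash (C3) or
(C4). Such a factor in a word of $U$ therefore persists in $\widehat w$. This
excludes (C3). In the case of (C4), the runner is never reflected again, so the
word has as many ticks as $\widehat w$.
\end{proof}

\subsubsection{The weight}

Define a linear form $d$ on $P(\Sigma)$ by
\[
d(u\alpha v)=
\begin{cases}
1&\text{if $\alpha$ is a catch whose rear particle is a runner, and }
   u(s\alpha)v\in U,\\
0&\text{otherwise.}
\end{cases}
\]
When the value is $1$, the words $u$ and $v$ contain neither a particle nor
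$\z$. Both sides of every rule contain one of these letters, so $u$ and $v$ are
alone in their classes in $M$. Hence $d$ is a weight.

\subsubsection{Lemma}\label{vanish}

\emph{The weight $d$ vanishes below length $T-2$.}

\begin{proof}
Let $\zeta$ be a generating cycle with source $w$, and suppose that
$|uwv|<T-2$. A reduction that ends in $U$ never produces $\z$, so it consists of
moves and starts in $U$. Hence, if $uwv\notin U$, no step of $u\zeta v$ has its
source in $U$, and $d(u\zeta v)=0$.

Suppose that $uwv\in U$. If $w=\rho c\lambda$, then $\zeta$ consists of moves
and $d(u\zeta v)=0$. Otherwise $w$ has two particles and begins one of the first
four lines of the table. One of the two reductions is a catch followed by
absorptions. The other consists of moves, one crash and absorptions.

The latter crash is applied to a word of $U$. That word has length at most
$|uwv|+2<T$, because the runner has been reflected at most once. By
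Lemma~\ref{run}, the crash is not of type (C2), (C3) or (C4). So the line runs
to its end. By~\ref{cycles}, the two catches have the same rear particle, and
the two reductions have the same weight.
\end{proof}

\subsubsection{Lemma}\label{gamma}

\emph{There is a cycle $\gamma$ of $\Sigma$, supported on words of length at
most $n+6$, with $d(\gamma)=1$.}

\begin{proof}
Since $T\geq1$, advancing only the runner gives a reduction
\[
w_n\to\wb R_{i_0}\,l\,x_0^{\,n}\,\we\to\wb\,l\,R_{i_0}x_0^{\,n}\,\we
\to^*\wb\,l\,u\,L_j\,\we\to^*\wb\,l\,L_j\,u\,\we\to\wb\,\z\,u\,\we\to^*\z,
\]
where $|u|\leq n+2$. Its only catch has the runner at the rear, so its weight is
$1$. The reduction
\[
w_n\to\wa\,\z\,x_0^{\,n}\,\we\to^*\z
\]
has a single catch, with the pacer at the rear, so its weight is $0$. Let
$\gamma$ be the first reduction minus the second.
\end{proof}

\subsection{The main theorem}

\subsubsection{Theorem}\label{main}

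\emph{For every recursive function $f\colon\N\to\N$, there is a monoid $M$ with
the following properties.}
\begin{enumerate}
\item \emph{It is presented by a finite convergent string rewriting system.}
\item \emph{Its Dehn function is at most linear, and its word problem is
solvable in linear time.}
\item \emph{For every field $\K$ and every finite convergent linear rewriting
system $\Xi$ presenting $\K[M]$, one has $\dc_\Xi(m)\geq f(m)$ for all large
$m$.}
\end{enumerate}
\emph{In particular, this bound holds for every finite convergent string
rewriting system that presents $M$, on any generating set.}

\begin{proof}
We may assume that $f$ is non-decreasing. By Lemma~\ref{mortal}, there is a
mortal register machine with
\[
T(n)\geq n\big(f(n^2)+n\big)+2 .
\]
Let $\Sigma$ be its pursuit system and let $M$ be the monoid presented by
$\Sigma$. Propositions~\ref{confluence} and~\ref{dehn} give the first two
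properties.

Let $\Xi$ be as in the third property, and let $C$ be the constant of
Proposition~\ref{transfer}. It does not depend on $n$. Lemmas~\ref{vanish}
and~\ref{gamma} give, for every $n$,
\[
T(n)-2\leq C\Big(n+6+\dc_\Xi\big(C(n+6)\big)\Big).
\]
Put $n=\lceil\sqrt m\,\rceil$. For large $m$, we have $n\geq\max(2C,6)$ and
$C(n+6)\leq m\leq n^2$. Therefore
\[
\dc_\Xi(m)\geq\frac nC\big(f(n^2)+n\big)-n-6\geq f(n^2)\geq f(m).\qedhere
\]
\end{proof}

\subsubsection{Monomial orders}

A \emph{monomial order} is a well-order on words that is compatible with
concatenation. The empty word is its least element, so $w\leq w'$ whenever $w$
is a scattered subword of $w'$. A finite Gr\"obner basis of a proper ideal gives
a finite convergent linear rewriting system in which $w\succ w'$ implies
$w>w'$.

\subsubsection{Corollary}\label{groebner}

\emph{There is a monoid $M$ with a finite convergent presentation, a Dehn
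function that is at most linear and a linear-time word problem, such that
$\K[M]$ has no finite Gr\"obner basis for any field $\K$, any finite set of
algebra generators and any monomial order.}

\begin{proof}
For $k\geq1$, consider the sequences $w_0,w_1,\dots$ of words on $k$ letters
such that $|w_i|\leq k(i+1)$ and no term is a scattered subword of a later one.
By Higman's lemma~\cite{Higman}, no infinite sequence of words on a finite
alphabet has the latter property. These sequences form a finitely branching
tree, which is therefore finite. Let $H(k)$ be the greatest number of terms in
one of them, and set $H(0)=0$. Exploring the tree computes $H(k)$, so $H$ is
recursive. Let $M$ be given by Theorem~\ref{main} for $f=H$.

Suppose that $\Xi$ comes from a finite Gr\"obner basis for $\K[M]$. Let $k$
exceed the number of its letters and the degrees of its targets. Then every
sequence $w_0\succ\cdots\succ w_p$ with $|w_0|\leq k$ is of the above type.
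Hence $\dc_\Xi(k)<H(k)$ for all large $k$, which contradicts the theorem.
\end{proof}

\end{document}
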